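\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CSS}{\mathrm{CSS}}
\newcommand{\wt}{\mathrm{wt}}

\title{\textbf{A Short Proof of the Distance Bound for\\ Hierarchical Quantum Tamo--Barg Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum Tamo--Barg (QTB) codes are explicit quantum codes in which erased qudits can be restored within small repair groups. Guruswami, Kshirsagar and Trivedi extended them to groups that tolerate $\delta-1$ erasures, and to $h$ nested levels of such groups. They bounded the distance of these codes outside a finite set of characteristics, using a non-vanishing theorem for symmetric polynomials at roots of unity. We give an elementary proof of their bounds, in which a dimension count replaces that theorem and no characteristic is excluded.

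The proof also gives more. Let $D$ be the distance of the underlying Reed--Solomon code. An $(r,\delta)$ QTB code has distance at least $D/3-1$, where the earlier bound is about $D/\delta$. An $h$-level QTB code with top-level local distance $\delta_1$ has distance at least $D/\delta_1-1$, where the earlier bound decays exponentially in $h$.
\end{abstract}

\section{Motivation and Contributions}

\subsection{Introduction}

A large storage system usually loses only a few devices at a time, and the cost of a repair depends on how many surviving devices must be read. Locally recoverable codes \cite{GHSY} keep this number small. In a code with $(r,\delta)$ locality \cite{KPLK}, each symbol belongs to a group of at most $r+\delta-1$ symbols within which $\delta-1$ erasures can be repaired. Hierarchical locality \cite{SAK} nests such groups, so that larger groups handle rarer failures. Tamo and Barg \cite{TB} obtained optimal locally recoverable codes as subcodes of Reed--Solomon codes.

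Golowich and Guruswami \cite{GG} brought local recovery to quantum codes and introduced quantum Tamo--Barg (QTB) codes for $\delta=2$. To make a Tamo--Barg code contain its dual, they add polynomials whose degree is close to the block length. Counting the roots of a codeword then says little about its weight. They nevertheless proved a distance bound when $r+1$ is prime, and Sharma, Ramkumar and Tamo \cite{SRT} gave bounds for related codes with $\delta=2$ that do not need primality. Quantum $(r,\delta)$ locality was defined in \cite{GHMM}; see \cite{LLLL,MS} for recent upper bounds and other constructions.

Guruswami, Kshirsagar and Trivedi \cite{GKT} constructed $(r,\delta)$ QTB codes and $h$-level QTB codes. Their main result on these codes is a distance bound, stated for one level in \cite[Theorem~5.10]{GKT} and for $h$ levels in \cite[Theorem~6.9]{GKT}. Their proof, the only one we know of, removes the high-degree terms of a codeword with a family of linear operators. The hard step is to show that no operator in the family removes the remaining terms too. This is done over $\mathbb C$ with Schur polynomials, Gaussian binomials and the Enestr\"om--Kakeya theorem. Resultants then carry it to every characteristic not dividing a certain integer $\mathcal M_{r,\delta}$; for $(r,\delta)=(9,4)$ this excludes $2$, $3$, $13$ and $37$. A recursive root count, with Jensen's inequality at each level, completes the argument.

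We prove the same bound, in every characteristic, by multiplying the codeword by one auxiliary polynomial.

\subsection{Main Contributions}

Let $\mathcal Q$ be the QTB code over $\F_q$ with degree parameter $\ell$ and locality parameters $(r_l,\delta_l)_{l=1,\dots,h}$ (Definition~\ref{def:code}). Throughout,
\[
N=q-1,\qquad D=q-\ell,\qquad n_l=r_l+\delta_l-1,\qquad y_+=\max\{y,0\}.
\]
Thus $N$ is the block length, and $D$ is the distance of the Reed--Solomon code of length $N$ and dimension $\ell$. When $h=1$ we omit the subscripts.

\begin{theorem}[restatement of Theorems~\ref{thm:one} and~\ref{thm:many}]\label{thm:intro-new}
Every $(r,\delta)$ QTB code satisfies
\[
d(\mathcal Q)\ge \frac{\delta}{3\delta-2}\,(D+1)-1,
\]
and every $h$-level QTB code satisfies $d(\mathcal Q)\ge D/\delta_1-1$.
\end{theorem}

\begin{proof}[Proof idea]
Take $h=1$ and a logical codeword $f$ of small weight. Its high-degree terms occupy $\delta-1$ residue classes modulo $n$. Multiply $f$ by an unknown polynomial $P$ whose exponents lie in the classes $0,\dots,\delta-1$. The high-degree terms of $Pf$ occupy only $2\delta-2$ classes, so each period of exponents brings $\delta$ unknowns and fewer than $2\delta$ equations. We can therefore cancel enough top coefficients to force $Pf=0$. Now $P$ has degree less than $\delta$ on each repair group, while $f$ has weight at least $\delta$ on each group that it meets. So $P$ vanishes on all of these groups, which gives it too many roots.
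\end{proof}

To state the bound of \cite{GKT}, put $\psi_l(t)=(r_l-t)_+(n_l-(\delta_l-1)t)_+$ and
\begin{gather*}
\Psi_h=\psi_h,\qquad
\Psi_l(t)=\psi_l\Bigl(n_l-\frac{n_l}{r_{l+1}n_{l+1}}\Psi_{l+1}(t)\Bigr)\quad(1\le l<h),\\
\tau_h=\inf\Bigl\{t\in[0,n_h]:\Psi_1(t)\le r_1n_1\frac{\ell-1}{N}\Bigr\}.
\end{gather*}

\begin{theorem}[restatement of Theorem~\ref{thm:gkt}]\label{thm:intro-gkt}
If $\delta_1\ge3$ or $n_h$ is prime, then $d(\mathcal Q)\ge N\tau_h/n_h$. For $h=1$ this reads
\begin{equation}\label{eq:explicit}
d(\mathcal Q)\ge\frac{q-1}{2}\left(\frac1{\delta-1}+\frac rn-
\sqrt{\Bigl(\frac rn-\frac1{\delta-1}\Bigr)^2+\frac{4r}{(\delta-1)n}\cdot\frac{\ell-1}{q-1}}\right).
\end{equation}
\end{theorem}

These are the conclusions of \cite[Theorems~5.10 and~6.9]{GKT}. The hypothesis there is that every level has either $\delta_l\ge3$ and $\operatorname{char}\F_q\nmid\mathcal M_{r_l,\delta_l}$, or $\delta_l=2$ and $n_l$ prime. That hypothesis implies ours. For $\delta_1\ge3$, Theorem~\ref{thm:intro-gkt} follows from Theorem~\ref{thm:intro-new} by a short numerical comparison. For $\delta_1=2$ the code is the one in \cite{GG}, and we include their argument in a few lines. Table~\ref{tab} compares the sizes of the bounds.

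\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Code & Bound of \cite{GKT} (see Remark~\ref{rem:size}) & Theorem~\ref{thm:intro-new}\\
\hline
$(r,\delta)$ QTB & at most $D/(\delta-\frac12)$ & at least $D/3-1$\\
\hline
$h$-level QTB & at most $D/\prod_{l}(\delta_l-\frac12)$ & $D/\delta_1-1$\\
\hline
\end{tabular}
\caption{Guaranteed distance}\label{tab}
\end{table}

Several ingredients come from earlier work. Finding a polynomial that vanishes on a support by solving linear equations is the idea behind Welch--Berlekamp decoding \cite{WB} and error-correcting pairs \cite{Pel}. Van Lint and Wilson \cite{vLW} used coordinatewise products to bound the distance of cyclic codes. Counting the repair groups that a codeword meets by isolating one residue class of exponents is a step in the analysis of folded codes in \cite{GG} and \cite[Section~7]{GKT}. The difference operator in Lemma~\ref{lem:spread} is adapted from \cite{GG}. The new step is Lemma~\ref{lem:key}, which matches the multiplier to the local distance of the code.

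\subsection{Open problems}
\begin{enumerate}
\item Is the distance of every $h$-level QTB code at least $cD$ for an absolute constant $c>0$?
\item Can the linear system in Lemma~\ref{lem:key} be turned into a decoder that reaches half of the bounds in Theorem~\ref{thm:intro-new}?
\end{enumerate}

\section{Preliminaries}

Write $[t]=\{0,\dots,t-1\}$. We identify each function $\F_q^*\to\F_q$ with the polynomial of degree less than $N$ that represents it, so products are reduced modulo $X^N-1$. The \emph{exponents} of $f=\sum_if_iX^i$ are the $i$ with $f_i\ne0$. Counting roots gives
\begin{equation}\label{eq:roots}
\wt(f)\ge N-\deg f\qquad(f\ne0).
\end{equation}
In particular, a nonzero polynomial of degree less than $\ell$ has weight at least $D$.

For $n\mid N$, let $\Omega_n\subseteq\F_q^*$ be the subgroup of order $n$. On a coset $\alpha\Omega_n$, a polynomial agrees with its remainder modulo $X^n-\alpha^n$. Each exponent of this remainder is the residue modulo $n$ of an exponent of the polynomial. We write $M_n(f)$ for the total size of the cosets of $\Omega_n$ on which $f$ is not identically zero.

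\begin{definition}[QTB codes {\cite[Definitions~5.1 and~6.1]{GKT}}]\label{def:code}
Let $h\ge1$, let $q/2\le\ell\le q-1$, and suppose that
\[
r_1\ge\dots\ge r_h\ge\delta_1\ge\dots\ge\delta_h\ge2,\qquad n_h\mid\dots\mid n_1\mid N.
\]
Put
\[
S_+=\bigcup_{l=1}^h\bigl(\{1,\dots,\delta_l-1\}+n_l\Z\bigr),\qquad S_-=-S_+,\qquad
S=([\ell]\setminus S_-)\cup([N]\cap S_+).
\]
Let $C$ be the span of the monomials $X^i$ with $i\in S$. The \emph{$h$-level QTB code} is $\mathcal Q=\CSS(C,C)$, and its distance $d(\mathcal Q)$ is the least weight in $C\setminus C^\perp$. The case $h=1$ is the \emph{$(r,\delta)$ QTB code}.
\end{definition}

The following elementary facts are essentially in \cite{GKT}. We prove them to keep the paper self-contained.

\begin{lemma}\label{lem:basic}
We have $C^\perp\subseteq C$, and every $f\in C\setminus C^\perp$ has the following properties.
\begin{enumerate}
\item[(a)] Some exponent of $f$ lies outside $S_+$, and all such exponents are less than $\ell$.
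\item[(b)] On each coset of $\Omega_{n_h}$, the weight of $f$ is zero or at least $\delta_h$.
\item[(c)] $\wt(f)\ge\min\{D,r_h\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A common element of $S_+$ and $S_-$ would give, for some level $l$, a multiple of $n_l$ between $2$ and $\delta_1+\delta_l-2<n_l$. Hence $S\cap S_-=\emptyset$.

The sum $\sum_{x\in\F_q^*}x^k$ is nonzero exactly when $N\mid k$. As $0\in S$, it follows that $C^\perp$ is spanned by the $X^i$ with $0<i<N$ and $N-i\notin S$. Such an $i$ lies outside $S_-$, and either $i\in S_+$ or $i\le N-\ell<\ell$. So $C^\perp\subseteq C$. Also $X^i\in C^\perp$ for every $i\in[N]\cap S_+$, which gives (a).

Since $S$ avoids $S_-$, the remainder of $f$ modulo $X^{n_h}-\alpha^{n_h}$ has degree at most $n_h-\delta_h$, which gives (b). Finally, $\deg f\le\max\{\ell-1,N-r_h\}$, so (c) follows from \eqref{eq:roots}.
\end{proof}

\section{\texorpdfstring{$(r,\delta)$}{(r,delta)} Quantum Tamo--Barg codes}

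\subsection{The multiplier lemma}

We state the lemma with a free parameter $a$, so that it also applies to the hierarchy. For one level, $a=\delta-1$.

\begin{lemma}\label{lem:key}
Let $n\mid N$, and let $a,\delta$ be positive integers with $b:=a+\delta-1<n$. Let $f$ have weight $w$, and suppose that
\begin{enumerate}
\item[(i)] every exponent $i\ge\ell$ of $f$ satisfies $1\le i\bmod n\le a$;
\item[(ii)] on each coset of $\Omega_n$, the weight of $f$ is zero or at least $\delta$.
\end{enumerate}
Then
\[
\delta\cdot\min\{D-w,\;M_n(f)\}\le b\,(w+1).
\]
\end{lemma}

\begin{proof}
Let $m$ denote the minimum, and suppose that $\delta m>b(w+1)$. Define
\[
U=\{0\le u<m:\ u\bmod n<\delta\},\qquad
V=\{N-w\le v<N:\ 1\le v\bmod n\le b\}.
\]
In the list $0,1,\dots,m-1$, the set $U$ takes the first $\delta$ places of each period of length $n$. In the list $N,N-1,\dots,N-w$, the set $V$ takes the last $b$ places of each period. Hence
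\[
|U|\ge\frac{\delta m}{n}>\frac{b(w+1)}{n}\ge|V|.
\]
So there is a nonzero polynomial $P$ with exponents in $U$ such that $Pf$ has no exponent in $V$: this is a homogeneous linear system with more unknowns than equations.

We claim that $Pf=0$. Consider an exponent $u$ of $P$ and an exponent $i$ of $f$. If $i<\ell$, then
\[
u+i\le(D-w-1)+(\ell-1)<N-w.
\]
If $i\ge\ell$, then $1\le(u+i)\bmod n\le b$ by (i), and reducing $u+i$ modulo $N$ preserves this residue. Thus any exponent of $Pf$ that is at least $N-w$ would lie in $V$, and there is none. But $Pf$ vanishes at the $N-w$ zeros of $f$, so $Pf=0$.

Now take a coset of $\Omega_n$ on which $f$ is not identically zero. By (ii) and the claim, $P$ has at least $\delta$ zeros there. By the choice of $U$, it agrees on this coset with a polynomial of degree less than $\delta$, so it vanishes on the whole coset. Therefore $P$ has at least $M_n(f)\ge m$ roots. This is impossible, since $P\ne0$ and $\deg P<m$.
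\end{proof}

\subsection{Bound on the minimum distance}

It remains to bound $M_n(f)$ from below. Let $f^{(j)}$ be the sum of the terms of $f$ whose exponents are congruent to $j$ modulo $n$. The formula $f^{(j)}(X)=\frac1n\sum_{\omega\in\Omega_n}\omega^{-j}f(\omega X)$ shows that $f^{(j)}$ vanishes on every coset on which $f$ vanishes. Hence
\begin{equation}\label{eq:class}
M_n(f)\ge\wt\bigl(f^{(j)}\bigr).
\end{equation}

\begin{theorem}\label{thm:one}
Every $(r,\delta)$ QTB code satisfies $d(\mathcal Q)\ge\dfrac{\delta}{3\delta-2}(D+1)-1$.
\end{theorem}

\begin{proof}
Let $f\in C\setminus C^\perp$ have weight $w$. By Lemma~\ref{lem:basic}(a), it has an exponent $j\notin S_+$. The whole class $j+n\Z$ avoids $S_+$, so $f^{(j)}$ is nonzero and has degree less than $\ell$. Thus $M_n(f)\ge D$ by \eqref{eq:class}. By Lemma~\ref{lem:basic}(a,b), we may apply Lemma~\ref{lem:key} with $a=\delta-1$. It gives
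\begin{equation}\label{eq:one}
\delta(D-w)\le2(\delta-1)(w+1).
\end{equation}
Adding $\delta(w+1)$ to both sides proves the theorem.
\end{proof}

\section{\texorpdfstring{$h$}{h}-level Quantum Tamo--Barg codes}

We apply Lemma~\ref{lem:key} once, at the bottom level. No recursion is needed, because within a single residue class modulo $n_h$ the set $S_+$ is determined by one level.

\begin{lemma}\label{lem:spread}
Every $f\in C\setminus C^\perp$ satisfies $M_{n_h}(f)\ge D/2$.
\end{lemma}

\begin{proof}
Put $n=n_h$. Choose an exponent of $f$ outside $S_+$, and let $j\in[n]$ be its residue. By \eqref{eq:class}, it suffices to show that $\wt(f^{(j)})\ge D/2$. Since $n$ divides each $n_l$ and exceeds each $\delta_l-1$,
\[
(j+n\Z)\cap S_+=\bigcup_{l:\ 1\le j<\delta_l}(j+n_l\Z).
\]
If the union is empty, then $f^{(j)}$ is nonzero of degree less than $\ell$, and has weight at least $D$.

Otherwise the progressions in the union are nested, so it equals $j+n_l\Z$ for one level $l$. Let $\zeta\in\F_q^*$ have order $n_l$, and consider
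\[
f^{(j)}(\zeta X)-\zeta^jf^{(j)}(X)=\sum_{i\equiv j\ (\mathrm{mod}\ n)}(\zeta^i-\zeta^j)f_iX^i.
\]
Its exponents are exactly those of $f^{(j)}$ that lie outside $S_+$. It is therefore nonzero of degree less than $\ell$, and has weight at least $D$. The left side shows that its weight is at most $2\,\wt(f^{(j)})$.
\end{proof}

\begin{theorem}\label{thm:many}
Every $h$-level QTB code satisfies
\[
d(\mathcal Q)+1\ge\frac{\delta_h}{2(\delta_1+\delta_h-2)}\,D\ge\frac{D}{\delta_1}.
\]
\end{theorem}

\begin{proof}
The second inequality is equivalent to $(\delta_1-2)(\delta_h-2)\ge0$. For the first, let $f\in C\setminus C^\perp$ have weight $w$. The middle expression is at most $D/2$, so we may assume $w\le D/2$. Apply Lemma~\ref{lem:key} with $n=n_h$, $a=\delta_1-1$ and $\delta=\delta_h$. Here $b<n$ because $r_h\ge\delta_1$, and (i) and (ii) hold by Lemma~\ref{lem:basic}(a,b). The minimum is at least $D/2$ by Lemma~\ref{lem:spread}, so $\delta_hD/2\le(\delta_1+\delta_h-2)(w+1)$.
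\end{proof}

\section{The bound of Guruswami, Kshirsagar and Trivedi}

We now recover the exact bound of \cite{GKT} for all parameters. It is convenient to rescale $\psi_l$. For $0\le t\le N$, let
\[
\varphi_l(t)=N-\frac{N}{r_ln_l}\,\psi_l\Bigl(\frac{n_lt}{N}\Bigr)
=N-\Bigl(N-\frac{n_lt}{r_l}\Bigr)_+\Bigl(1-\frac{(\delta_l-1)t}{N}\Bigr)_+ .
\]
Each $\varphi_l$ satisfies $t\le\varphi_l(t)\le N$. Substituting into the recursion for $\Psi_l$ gives
\[
\Psi_l\Bigl(\frac{n_ht}{N}\Bigr)=r_ln_l\Bigl(1-\frac{(\varphi_l\circ\dots\circ\varphi_h)(t)}{N}\Bigr).
\]
Writing $\varphi=\varphi_1\circ\dots\circ\varphi_h$, we obtain
\begin{equation}\label{eq:tau}
N\tau_h/n_h=\inf\{t\in[0,N]:\varphi(t)\ge D\}.
\end{equation}

\begin{lemma}\label{lem:phi}
If $\varphi_l(t)<D$, then $\varphi_l(t)\ge\bigl(\delta_l-\frac12\bigr)t+\dfrac{(\delta_l-1)t}{2r_l}$.
\end{lemma}

\begin{proof}
If $(\delta_l-1)t\ge N/2$, then $t\ge1$ because $N\ge n_l\ge2(\delta_l-1)$. This would give $\varphi_l(t)\ge N-(N-1)/2=q/2\ge D$. Hence $(\delta_l-1)t<N/2$. Both factors in the formula for $\varphi_l(t)$ are positive, since $\varphi_l(t)<N$. Expanding,
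\[
\varphi_l(t)=(\delta_l-1)t+\frac{n_lt}{r_l}\Bigl(1-\frac{(\delta_l-1)t}{N}\Bigr)\ge(\delta_l-1)t+\frac{(r_l+\delta_l-1)t}{2r_l}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:gkt}
If $\delta_1\ge3$ or $n_h$ is prime, then $d(\mathcal Q)\ge N\tau_h/n_h$. For $h=1$ this is \eqref{eq:explicit}.
\end{theorem}

\begin{proof}
For $h=1$, the number $\tau_1$ is the smaller root of $(r-t)(n-(\delta-1)t)=rn(\ell-1)/N$, which gives the formula \eqref{eq:explicit}. In general, let $f\in C\setminus C^\perp$ have weight $w$. By \eqref{eq:tau}, it suffices to show that $\varphi(w)\ge D$.

\smallskip
\noindent\textbf{Case 1: $\delta_1\ge3$.}
Suppose that $\varphi(w)<D$. Then $w\le\varphi_h(w)<D$, so Lemma~\ref{lem:basic}(c) gives $w\ge r_h\ge3$. By Lemma~\ref{lem:phi},
\begin{equation}\label{eq:bottom}
\varphi_h(w)\ge\Bigl(\delta_h-\frac12\Bigr)w+\frac{\delta_h-1}{2}.
\end{equation}
If $h=1$, then \eqref{eq:one} and \eqref{eq:bottom} give
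\[
D\le\frac{7w+4}{3}\le\frac{5w+2}{2}\le\varphi(w)\quad(\delta=3),\qquad
D\le3w+2\le\frac{7w+3}{2}\le\varphi(w)\quad(\delta\ge4).
\]
If $h\ge2$, put $t=(\varphi_2\circ\dots\circ\varphi_h)(w)$. By \eqref{eq:bottom}, $t\ge(3w+1)/2\ge\frac54(w+1)$. Lemma~\ref{lem:phi} and Theorem~\ref{thm:many} give
\[
\varphi(w)=\varphi_1(t)\ge\Bigl(\delta_1-\frac12\Bigr)t\ge\frac{5\delta_1}{6}\cdot\frac{5(w+1)}{4}>\delta_1(w+1)\ge D.
\]
Each of these contradicts $\varphi(w)<D$.

\smallskip
\noindent\textbf{Case 2: $\delta_1=2$.}
This is the argument of \cite[Theorem~62]{GG}. Put $r=r_h$ and $n=n_h=r+1$, so that $n$ is prime and $S_+=1+n\Z$. Each of the $r$ elements $\omega\ne1$ of $\Omega_n$ has order $n$. By Lemma~\ref{lem:basic}(a), the polynomial $f(\omega X)-\omega f(X)$ is then nonzero of degree less than $\ell$. Hence at most $r(\ell-1)$ pairs $(x,\omega)$ with $\omega\neq1$ satisfy $f(x)=f(\omega x)=0$. Let $z_A$ be the number of zeros of $f$ in a coset $A$ of $\Omega_n$. Counting these pairs by cosets and applying Cauchy--Schwarz,
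\[
r(\ell-1)\ge\sum_Az_A(z_A-1)\ge\frac nN(N-w)^2-(N-w)=r\Bigl(N-\frac{nw}{r}\Bigr)\Bigl(1-\frac wN\Bigr).
\]
Thus $\varphi(w)\ge\varphi_h(w)\ge N-(\ell-1)=D$.
\end{proof}

\begin{remark}\label{rem:size}
If $\varphi(t)<D$, then Lemma~\ref{lem:phi} applies at every level and gives $t\prod_l(\delta_l-\frac12)<D$. By \eqref{eq:tau}, $N\tau_h/n_h\le D/\prod_l(\delta_l-\frac12)$, as recorded in Table~\ref{tab}.
\end{remark}

\section{Discussion and Conclusions}

A QTB code differs from a Reed--Solomon code in two ways: the exponents in $S_+$ are added, and those in $S_-$ are removed. The distance proof of \cite{GKT} works to undo the first change and draws nothing from the second. Ours uses the second. Because of the missing exponents, a codeword has weight at least $\delta$ on each repair group that it meets. The multiplier can then use $\delta$ residue classes, which offsets the $\delta-1$ added classes up to a constant factor.

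This paper concerns only the distance of the unfolded codes. The non-vanishing theorem \cite[Theorem~5.7]{GKT} is no longer needed for that purpose, and we have not reproved it. It is still used by the decoder of \cite{GKT}. We have not treated that decoder, or the folded and random constructions of that paper.

\end{document}
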